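# One cut-off for quantum and stochastic confinement: a short proof of the Nenciu–Nenciu theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Nenciu and I. Nenciu proved four criteria for the essential self-adjointness or stochastic completeness of drift-diffusion operators on domains in $\mathbb R^n$. We derive all four, with their critical cases and their extension to exterior domains, from one estimate with the test function $e^g(1-\varepsilon h)_+$. The error in this estimate is $\varepsilon$ times a fixed function $m$. If $m$ is bounded, the operator is essentially self-adjoint. If $m$ is integrable, it is stochastically complete. Three of the four theorems are obtained under weaker hypotheses than the original ones.

## 1. The theorems

Let $\Omega\subset\mathbb R^n$ be open and connected. Let $\rho>0$ be a smooth function on $\Omega$, let $D$ be a smooth field of real symmetric positive definite matrices, and let $0\le V\in L^\infty_{\rm loc}(\Omega)$. Put $d\mu=\rho\,dx$ and consider
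$$H_0=-\rho^{-1}\nabla\cdot\rho D\nabla,\qquad H=H_0+V$$
on $C_c^\infty(\Omega)\subset L^2(\mu)$. The operator $H_0$ is *stochastically complete* if the heat semigroup of its Friedrichs extension preserves the constant $1$. Write
$$|df|^2=\nabla f\cdot D\nabla f,\qquad Q(\varphi)=\int\big(|d\varphi|^2+V\varphi^2\big)\,d\mu .$$

Call a real, locally Lipschitz function $g$ *admissible* if there is $C\ge0$ such that
$$\int|dg|^2\varphi^2\,d\mu\le Q(\varphi)+C\int\varphi^2\,d\mu\qquad\text{for all real }\varphi\in C_c^\infty(\Omega).\tag{1}$$
This holds trivially if $|dg|$ is bounded.

The main results of [NN] are the four theorems below. Theorems 2 and 3 are stated here in a stronger form, and the differences are listed in §2.

### Riemannian criteria

Let $M$ be $\Omega$ with the Riemannian metric $D^{-1}$. Fix $x_0\in\Omega$ and put
$$d_M(x)=\operatorname{dist}_M(x,x_0),\qquad \delta_M(x)=\sup_{K\subset\Omega\text{ compact}}\operatorname{dist}_M(x,\Omega\setminus K).$$
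If $M$ is incomplete, then $\delta_M$ is finite and positive, and like $d_M$ it is $1$-Lipschitz on $M$. The following assumption appears in [NN].

**(A)** The sets $\{\delta_M\ge r,\ d_M\le R\}$ are compact for all $r,R>0$.

**Theorem 1** ([NN, Theorem 4.1]). *The operator $H$ is essentially self-adjoint in each of the following cases.*

*(i) $M$ is complete.*

*(ii) Assumption (A) holds and $G(\delta_M)$ is admissible. Here $G$ is locally Lipschitz on $(0,\infty)$, vanishes on $[a_0,\infty)$ for some $a_0\in(0,1]$, and satisfies*
$$0\le G'(t)\le\frac1t\quad\text{a.e.},\qquad \sum_{k\ge1}4^{-k}e^{-2G(2^{-k}a_0)}=\infty .$$

**Theorem 2** (cf. [NN, Theorem 4.2]). *Let $\omega>0$ satisfy $\int\omega^{-1}d\mu<\infty$. Let $r_k\downarrow0$ and $R_{k+1}=R_k+1$. Consider two conditions:*

**(E)** *For some $\alpha$ and all $k$, $\ \omega\le e^{\alpha R_k}$ on $\{R_k\le d_M\le R_{k+1}\}$.*

**(S)** *$\sum_k(r_k-r_{k+1})\,\omega_k^{-1/2}=\infty$, where $\omega_k$ is the supremum of $\omega$ on $\{r_{k+1}\le\delta_M\le r_k\}$.*

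*Then $H_0$ is stochastically complete in each of the following cases.*

*(i) $M$ is complete and (E) holds.*

*(ii) $M$ is incomplete with finite diameter, and (A) and (S) hold.*

*(iii) $M$ is incomplete, and (A), (E) and (S) hold.*

In (S), the finitely many empty shells are omitted, and a term with $\omega_k=\infty$ is zero. The integrability hypothesis is misprinted in [NN]. We state the one used in its proof; see §6.2.

### Euclidean criteria

Suppose now that $\Omega$ is bounded or contains the exterior of a ball. Suppose also that $\partial\Omega$ is a finite union of pieces $\Gamma$ at positive distance from one another. Each piece is then compact.

Let $\delta$ be the Euclidean distance to $\partial\Omega$. "Near $\Gamma$" means on a collar $\{x\in\Omega:\operatorname{dist}(x,\Gamma)<\nu\}$, taken so thin that $\delta=\operatorname{dist}(\cdot,\Gamma)$ on it. All constants and exponents may depend on the piece.

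**Theorem 3** (cf. [NN, Theorems 5.1 and 6.3(i)]). *Let $D(x)\le a(x)I$. Suppose that near each piece $\Gamma$ one of the following holds.*

*(i) $a\le K\delta^\beta$ with $\beta\ge2$. Moreover $\rho\le\exp(L\delta^{1-\beta/2})$ if $\beta>2$, and $\rho\le\delta^{-L}$ if $\beta=2$.*

*(ii) For some $\eta<1$ and all small $t>0$,*
$$\operatorname{vol}\{x\in\Omega:\operatorname{dist}(x,\Gamma)\le t\}\le Kt^{1-\eta},\qquad a\rho\le K\delta^{1+\eta}\ln(1/\delta).$$

*If $\Omega$ is unbounded, suppose also that for large $|x|$ we have $a\le K|x|^\beta$ with $\beta\le2$, together with $\rho\le\exp(L|x|^{1-\beta/2})$ if $\beta<2$, or $\rho\le|x|^L$ if $\beta=2$.*

*Then $H_0$ is stochastically complete.*

**Theorem 4** ([NN, Theorems 5.3 and 6.3(ii)]). *Suppose that near each piece $\Gamma$ one of the following holds.*

*(i) $D\le K\delta^2I$.*

*(ii) $\Gamma$ is a $C^2$ submanifold of dimension $k\le n-1$, and*
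$$D_-\delta^\beta I\le D\le D_+\delta^\beta I,\qquad \rho_-\delta^\gamma\le\rho\le\rho_+\delta^\gamma,$$
*where $\beta<2$, $\gamma\in\mathbb R$, $D_\pm,\rho_\pm>0$ and*
$$D_-\rho_-(\beta+\gamma+n-k-2)^2\ge D_+\rho_+(2-\beta)^2.\tag{2}$$

*If $\Omega$ is unbounded, suppose also that $D\le K|x|^2I$ for large $|x|$.*

*Then $H_0$ is essentially self-adjoint.*

## 2. Previous work and what is new

**Previous work.** The complete cases are classical and go back to Gaffney [Ga1, Ga2] and Wienholtz [Wi]; see [Gr].

For incomplete $M$, Nenciu and Nenciu [NN1, NN] combine Wienholtz's identity with Agmon's exponential weights [Ag]. To prove Theorems 1, 2 and 4, they construct a sequence of cut-offs whose gradients lie in disjoint shells. They estimate a solution on each shell and then sum the estimates against a divergent series. For Theorem 3 they use a separate family of logarithmic cut-offs.

The method has been extended by Ward [Wa], Milatovic and Truc [MT], and Prandi, Rizzi and Seri [PRS]. The last of these assumes that $\delta_M$ is $C^2$ near the metric boundary. The later paper [NN2] treats anisotropic coefficients on $C^2$ domains and retains the summation over shells.

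Robinson [Ro] treats rough boundaries when $\rho=1$. He gives a short proof in the situation of Theorem 4(i). For $\beta<2$ his main criterion requires a strict inequality, so it does not cover equality in (2). Stochastic completeness for $\rho=1$ was studied by Robinson and Sikora [RoSi]. Earlier, Brusentsev [Br] derived self-adjointness on domains from Hardy-type inequalities and auxiliary functions that blow up at the boundary.

To my knowledge, the original proofs are the only ones that cover the four theorems at full strength.

**What is new.** We put the divergence hypothesis into a single exhaustion function $h$, and then use Gaffney's cut-off $(1-\varepsilon h)_+$. Each theorem reduces to a choice of $g$ and $h$ and a bound on one explicit function. This removes the following parts of the original proof:

- the shell-by-shell estimates of the solution, and their summation;
- the separate estimates on the two parts of each shell when $M$ is incomplete and has infinite diameter;
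- the separate cut-off argument for Theorem 3;
- the $\ln\ln$ correction to the weight in Theorem 4, and the harmonic series needed to absorb it.

The same argument also weakens the hypotheses.

- In Theorem 2, [NN] requires $\sum(r_k-r_{k+1})^2/\omega_k=\infty$. This implies (S), because $\ell^1\subset\ell^2$.
- In Theorem 3(ii), [NN] requires the factor $(\ln(1/\delta))^{1-\epsilon}$ with $\epsilon>0$, and continuity of the volume in $t$. We allow the exponent $1$, which is sharp (§6.3), and need no continuity.
- Assumption (A) can be deleted from Theorem 1 (§6.1).

The ingredients are not new. The weighted estimate in §3 is of the same kind as [NN, Lemma 3.4], and the vector-field argument in §5 is that of [Br] and [NN]. Both are proved here.

**Standard facts used.** Besides Hopf–Rinow and the calculus of Lipschitz functions, the proofs of Theorems 1–4 use only the following. "Solution" means distributional solution.

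- **(F1)** If $H+\lambda\ge1$ and $(H+\lambda)u=0$ has no nonzero solution in $L^2(\mu)$, then $H$ is essentially self-adjoint [RS, Theorem X.26].
- **(F2)** If $\lambda>0$ and $(H_0+\lambda)u=0$ has no nonzero bounded solution, then $H_0$ is stochastically complete [Gr, Theorem 8.18].
- **(F3)** Solutions $u\in L^2_{\rm loc}$ of $(H+\lambda)u=0$ belong to $W^{2,2}_{\rm loc}$, by interior elliptic regularity.
- **(F4)** The nearest-point map $\pi$ onto a compact $C^2$ submanifold $\Gamma\subset\mathbb R^n$ is well defined and $C^1$ in a neighbourhood of $\Gamma$. There $\nabla\operatorname{dist}(x,\Gamma)^2=2(x-\pi(x))$ [Fo].

## 3. The criterion

An *exhaustion* is a locally Lipschitz function $h:\Omega\to[0,\infty)$ whose sublevel sets $\{h\le c\}$ are compact. Inequalities involving gradients are meant almost everywhere. Recall that two locally Lipschitz functions have the same gradient almost everywhere on the set where they agree.

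**Lemma.** *Let $g$ be admissible, let $h$ be an exhaustion, and put*
$$m=e^{2g}\,|dh|\,\big(2|dg|+|dh|\big).$$

*(a) If $m\in L^\infty$, then $H$ is essentially self-adjoint.*

*(b) If $V=0$ and $m\in L^1(\mu)$, then $H_0$ is stochastically complete.*

*Proof.* Put $\lambda=C+1$, with $C$ from (1). Let $u$ solve $(H+\lambda)u=0$, with $u\in L^2(\mu)$ in case (a) and $u$ bounded in case (b). We may take $u$ real. In both cases $\int mu^2\,d\mu<\infty$. By (F1) and (F2), it suffices to show that $u=0$.

For $0<\varepsilon\le1$ let
$$f=e^g(1-\varepsilon h)_+ .$$
This function is Lipschitz with compact support. Since $f\le e^g$,
$$|df|^2\le\big(f|dg|+\varepsilon e^g|dh|\big)^2\le f^2|dg|^2+\varepsilon m.\tag{3}$$

By (F3) and mollification, we may apply (1) to $fu$ and test the equation against $f^2u$. The product rule gives $\nabla u\cdot D\nabla(f^2u)=|d(fu)|^2-u^2|df|^2$. Therefore
$$\int(1+|dg|^2)f^2u^2\,d\mu\ \le\ Q(fu)+\lambda\int f^2u^2\,d\mu\ =\ \int|df|^2u^2\,d\mu .$$
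Insert (3) and cancel the common term:
$$\int f^2u^2\,d\mu\le\varepsilon\int mu^2\,d\mu .$$
As $\varepsilon\downarrow0$ we have $f\uparrow e^g$, so $u=0$. ∎

## 4. Proofs of the Riemannian criteria

### Proof of Theorem 1

If $M$ is complete, take $g=0$ and $h=d_M$. Then $m\le1$.

Otherwise we are in case (ii). The hypotheses on $G$ give $e^{G(t)}\ge t$ on $(0,1]$. Since $G$ is nondecreasing,
$$\int_0^1te^{-2G(t)}\,dt\ \ge\ \tfrac38a_0^2\sum_{k\ge1}4^{-k}e^{-2G(2^{-k}a_0)}=\infty .$$

Let $\sigma=\min\{\delta_M,(1+d_M)^{-1}\}$. Then, using (A) for the last property,
$$|d\sigma|\le1,\qquad |d\sigma|\le\sigma\ \text{ on }\{\sigma\ne\delta_M\},\qquad \{\sigma\ge r\}\text{ is compact for }r>0.\tag{4}$$
Take
$$g=G(\sigma),\qquad h=\int_\sigma^1te^{-2G(t)}\,dt .$$
The divergence of the integral makes $h$ an exhaustion.

We have $|dg|\le|d\sigma|/\sigma$, so (4) gives $|dg|^2\le|d(G(\delta_M))|^2+1$. Hence $g$ is admissible. Finally, $|dg|\le1/\sigma$ and $|dh|\le\sigma e^{-2g}$, so
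$$m\le2+\sigma^2e^{-2G(\sigma)}\le3 .$$
Apply part (a) of the Lemma. ∎

### Proof of Theorem 2

After discarding finitely many $R_k$ and increasing $\alpha$, we may assume $R_1\ge0$ and $\alpha\ge0$. Put
$$h_1=\max\{d_M,R_1\},\qquad h_2=\sum_k\omega_k^{-1/2}\min\{(r_k-\delta_M)_+,\ r_k-r_{k+1}\}.$$
The sum is locally finite. In case (i) set $h_2=0$ instead. In case (ii) set $h_1=0$ and $\alpha=0$. Take
$$g=-\tfrac\alpha2h_1,\qquad h=h_1+h_2 .$$

The function $g$ is admissible because $|dg|$ is bounded. Condition (S) says that $h_2\to\infty$ as $\delta_M\to0$. So $h$ is an exhaustion, by (A) or, in case (i), by Hopf–Rinow.

By construction, $|dh_2|\le\omega^{-1/2}$ and $e^g\le1$. By (E), $\omega\le e^{\alpha d_M}=e^{-2g}$ wherever $dh_1\neq0$. Thus $e^g|dh_i|\le\omega^{-1/2}$ for $i=1,2$, and
$$m\le(2\alpha+4)\,\omega^{-1}\in L^1(\mu).$$
Apply part (b) of the Lemma. ∎

## 5. Proofs of the Euclidean criteria

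By an *end* we mean a piece $\Gamma$, or infinity if $\Omega$ is unbounded. It suffices to define $g$ and $h$ near each end, with $h\ge0$ and $h\to\infty$ at that end. Indeed, multiply these local functions by smooth cut-offs that have disjoint supports and equal $1$ near their respective ends, and add. The resulting $h$ is an exhaustion. The local formulas hold outside a compact subset of $\Omega$, and on that compact set $|dg|$ and $m$ are bounded. The vector field $X$ below is patched in the same way.

### Proof of Theorem 3

Near a piece of type (i), take $h=\int_\delta^1t^{-\beta/2}dt$. Near infinity, take $h=\int_1^{|x|}t^{-\beta/2}dt$. In both cases the hypotheses give $h\to\infty$, $|dh|^2\le K$ and $\rho=O(e^{ch})$ for some $c\ge0$. Take $g=-(c+n+1)h/2$. Then
$$m\rho=O\big(e^{-(n+1)h}\big).$$
This is Lebesgue integrable, because collars are bounded and $h\ge\ln|x|$ near infinity.

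Near a piece of type (ii), write $\ell=\ln(1/\delta)$ and take $g=0$, $h=\ln\ln\ell$. Then
$$m\rho\le\frac{a\rho}{(\delta\,\ell\ln\ell)^2}\le\frac{K\delta^{\eta-1}}{\ell\ln^2\ell}.$$
By the volume bound, the integral of this function over $\{j\le\ell\le j+1\}$ is $O(1/(j\ln^2j))$, which is summable in $j$.

Thus $|dg|$ is bounded and $m\in L^1(\mu)$. Apply part (b) of the Lemma. ∎

### Proof of Theorem 4

Write $B=\rho D$. For a $C^1$ vector field $X$ on $\Omega$, put $W=\operatorname{div}X-X\cdot B^{-1}X$. Integration by parts gives, for real $\varphi\in C_c^\infty(\Omega)$,
$$Q(\varphi)-\int W\varphi^2\,dx=\int\big|B^{1/2}\nabla\varphi+\varphi B^{-1/2}X\big|^2dx\ge0 .$$
Hence $g$ is admissible if $\rho|dg|^2\le W$ outside a compact set. By part (a) of the Lemma, it suffices to find $g,h,X$ near each end with $\rho|dg|^2\le W$ and $m$ bounded.

Take $h=\ln(1/\delta)$ near every piece, and $h=\ln|x|$ near infinity. Near a piece of type (i), and near infinity, take $g=0$ and $X=0$. Then $m\le K$.

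Now let $\Gamma$ be of type (ii). By (F4), the field $Y=x-\pi(x)=\delta\nabla\delta$ is $C^1$ near $\Gamma$. Let $P(x)$ be the orthogonal projection onto $T_{\pi(x)}\Gamma$. It is $C^1$ in a neighbourhood of the compact set $\Gamma$, so differentiating $PY=0$ gives $P(I-\pi')=O(\delta)$. Since $P\pi'=\pi'$, this says $\pi'=P+O(\delta)$. Taking traces, we get
$$\operatorname{div}Y=n-k+O(\delta).$$

Put $s=\beta+\gamma-2$, $\kappa=s+n-k$ and $c=D_-\rho_-$. By (2), $\kappa\ne0$. Take
$$X=\tfrac12c\kappa\,\delta^sY .$$
We have $\operatorname{div}(\delta^sY)=\delta^s(\kappa+O(\delta))$ and $B\ge c\,\delta^{s+2}I$. Hence, for some $N>0$,
$$W\ge\tfrac14c\kappa^2\delta^s(1-N\delta).$$

Shrink the collar so that $N\delta\le1$, and take
$$g=\tfrac{2-\beta}2(\ln\delta-N\delta).$$
By (2),
$$\rho|dg|^2\le\tfrac14D_+\rho_+(2-\beta)^2\,\delta^s(1-N\delta)^2\le W .$$
Finally, $e^{2g}\le\delta^{2-\beta}$, while $|dg|$ and $|dh|$ are both $O(\delta^{\beta/2-1})$. So $m$ is bounded. ∎

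## 6. Complements

This section is not needed for the proofs of Theorems 1–4.

### 6.1. Theorem 1 holds without (A)

Assume that $M$ is incomplete. The proof used (A) only to obtain a locally Lipschitz function $\sigma:\Omega\to(0,1]$ satisfying (4). We construct one without (A).

Put $\tau=\min\{1,\delta_M\}$. Consider the length metric with line element $ds_M/\tau$, a version of the quasihyperbolic metric. It induces the topology of $\Omega$ and dominates $\operatorname{dist}_M$. The function $\ln\tau$ is $1$-Lipschitz for it.

A Cauchy sequence in this metric is therefore Cauchy in $M$, and $\delta_M\ge r$ along it for some $r>0$. By the definition of $\delta_M$, the $M$-ball of radius $r/2$ about any term lies in a compact subset of $\Omega$. So the sequence converges, and the new metric is complete.

Closed balls in a complete, locally compact length space are compact [BBI, §2.5]. Hence the new distance $q$ from $x_0$ is an exhaustion, and $|dq|\le1/\tau$. Put
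$$\sigma=\min\{\delta_M,(1+q)^{-1}\}\le\tau .$$
The sets $\{\sigma\ge r\}$ are compact. Where $\sigma\neq\delta_M$, we have $|d\sigma|\le\sigma^2/\tau\le\sigma$. Thus (4) holds. ∎

### 6.2. The integrability hypothesis in Theorem 2

In [NN] the density is written as $\rho=\omega\tilde\rho$. The statement prints $\tilde\rho\in L^1(\rho\,dx)$, whereas the proof uses $\tilde\rho\in L^1(dx)$. The latter is our hypothesis.

The printed version is false. Take the real line with metric $dy^2$ and measure $e^{y^4}dy$. It is geodesically complete. It is stochastically incomplete by Feller's test [Fe], because
$$\int_0^\infty e^{-y^4}\int_0^ye^{t^4}\,dt\,dy<\infty .$$
In the coordinate $x$ given by $dx=e^{3y^4}dy$, the density is $\rho=e^{-2y^4}$, and $\int\rho^2dx=\int e^{-y^4}dy<\infty$. So the printed hypothesis holds with $\omega=1$.

### 6.3. Sharpness in Theorem 3(ii)

Take $\Omega=(0,1)$, $\rho=1$, $\eta=0$, and $D=\delta(\ln(1/\delta))^{1+\epsilon}$ near the endpoints, with $\epsilon>0$. Both $\int\rho\,dx$ and $\int(\rho D)^{-1}dx$ are finite. By Feller's test, $H_0$ is stochastically incomplete. So the exponent $1$ of the logarithm cannot be increased.
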